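\documentclass[a4paper,12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\ux{\underline{x}}
\def\uy{\underline{y}}
\def\M{\mathcal{M}}
\newenvironment{pf}{\par\medskip\noindent{\bf Proof:} }{\hfill$\square$\par\medskip}

\begin{document}

\title{On the invariance of the count of holomorphic discs in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}

A theorem of Welschinger asserts the invariance of a signed count of holomorphic discs with null-homologous boundary on an orientable Lagrangian surface, subject to $r$ boundary and $s$ interior point conditions. The number $r$ is necessarily odd. We show that the assertion is false for every $r\geq 3$. For $r=1$, we prove it in full generality by a short argument which uses a single almost-complex structure and also computes the invariant.

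\section*{Introduction}

Throughout, $(X,\omega)$ is a closed connected symplectic four-manifold and $L\subset X$ a closed connected oriented Lagrangian surface, with Maslov class $\mu_L$. Fix $d\in H_2(X,L;\Z)$ such that $\partial d=0$ in $H_1(L;\Z)$, and integers $r,s\geq 0$ such that $r+2s=\mu_L(d)-1$. As $\mu_L$ is even, $r$ is odd. Choose a set $\ux$ of $r$ points of $L$, a set $\uy$ of $s$ points of $X\setminus L$ and a generic almost-complex structure $J$ tamed by $\omega$, of class $C^l$ with $l$ large. J.-Y. Welschinger \cite{W} considers the number
$$GW_d^r(X,L;\ux,\uy,J)=\sum_u(-1)^{m(u)}.$$
Here $u$ runs over the $J$-holomorphic discs of class $d$ through $\ux\cup\uy$, and $m(u)\in\Z/2\Z$ is the intersection number of $L$ with the interior of $u$. The main theorem of \cite{W} (Theorems 0.1 and 2.1 there) states that this number is independent of $\ux$, $\uy$ and $J$.

That statement turns out to be false, so it cannot be proved at full strength. We determine the values of $r$ for which it holds, and give a simpler proof for those. For $A\in H_2(X;\Z)$ with $c_1(A)=s+1$, let $N_A$ be the Gromov-Witten invariant which counts spheres of class $A$ through $s$ points. We write $A\mapsto d$ when $A$ lifts $d$. The parity of $A\cdot L$ is the same for all lifts, and we denote it by $d\cdot L$. The positive result is the following (see Theorem \ref{theoone}).

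\begin{theo}\label{theoA}
If $r=1$, then $GW_d^1(X,L;\ux,\uy,J)$ is independent of $\ux$, $\uy$ and of the generic structure $J$. It vanishes when $L$ has positive genus. When $L$ is a sphere, it equals $\frac12\sum_{A\mapsto d}(A\cdot L)^2N_A$ up to a sign determined by $s$ and $d\cdot L$.
\end{theo}

The restriction on $r$ cannot be weakened (see Propositions \ref{propell} and \ref{prophyp}).

\begin{theo}\label{theoB}
For every odd $r\geq3$, there are a Lagrangian torus $L\subset X=\C P^1\times\C P^1$ and a class $d$ with $\partial d=0$ such that $GW_d^r(X,L;\ux,\uy,J)$ takes different values on two non-empty open sets of triples $(\ux,\uy,J)$. For $r=3$, this also happens with a Lagrangian sphere.
\end{theo}

The theorem of \cite{W} on unions of $k$ discs includes the case $k=1$, so it also fails as stated. We do not study it further. The step of \cite{W} which breaks down is identified in Remark \ref{remgap}.

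The argument of \cite{W} follows a path of almost-complex structures. It has to cross cuspidal discs, pairs of discs, and multiple covers of discs of Maslov index zero, and it does so by means of \cite{W05} and \cite{AB}. We cross no wall. We fix $J$ and forget the boundary point, which leaves a one-parameter family of discs. For parity reasons, these discs never break into two. Their boundaries therefore sweep out a union of spheres and tori mapped to $L$. Up to sign, the count is the degree of this map, and elementary topology computes it. We use only general facts on pseudo-holomorphic curves, stated in \S\S\ref{subsimple} and \ref{subor}, and no result of \cite{W} or \cite{W05}.

Several ideas come from earlier work. Signs like $(-1)^m$ were compared with spin orientations by C.-H. Cho \cite{Cho2} and J. Solomon \cite{Sol} for real symplectic manifolds. Discs whose boundary collapses are treated in \cite{FOOO} and \cite{Fuk}. They link open and closed invariants in the theory of Solomon and S. Tukachinsky \cite{ST}, see also \cite{Chen}, \cite{Kos}, and our formula is a relation of this kind. The vanishing in positive genus was deduced from invariance, by stretching the neck, in Proposition 2.3 of \cite{W}. As for Theorem \ref{theoB}, P. Biran and O. Cornea \cite{BC2} had observed that the number of discs through three boundary points in a prescribed order is not invariant, and they found correction terms for monotone tori. E. Kosloff and Solomon \cite{KS} obtain invariants with several boundary points from bounding cochains. We know of no earlier counterexample to the statement of \cite{W}.

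The first section collects the facts we need on moduli spaces. The second one proves the two theorems.

\section{Pseudo-holomorphic discs with boundary on a Lagrangian surface}

\subsection{Simple discs and spheres}\label{subsimple}

Let $\Delta$ be the closed unit disc. Curves are taken together with their marked points and up to reparameterization. A curve $u$ is \emph{simple} if $du(z)\neq0$ and $u^{-1}(u(z))=\{z\}$ for all $z$ in a dense open set. For a sphere, $\mu_L=2c_1$. We use Gromov's compactness theorem \cite{Fr}, \cite{MS} and the next three classical results.

\begin{theo}[Transversality, \cite{MS}, \cite{BC1}]\label{theotrans}
Fix $\ux$ and $\uy$. For a residual set of smooth tame $J$, every moduli space of simple discs or spheres, with marked points mapped to prescribed points of $\ux\cup\uy$ or to $L$, is regular. Without marked points, its dimension is $\mu_L-1$ for discs and $\mu_L-2$ for spheres. Passing through a prescribed point lowers the dimension by one at a boundary point and by two at an interior point. $\square$
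\end{theo}

We call these structures $J$ \emph{transverse}.

\begin{theo}[Decomposition, \cite{KO}, \cite{Laz}, \cite{MS}]\label{theodec}
For every non-constant $J$-holomorphic disc or sphere $u$, there are finitely many simple discs or spheres $v_i$ and integers $e_i\geq1$ such that the image of $u$ is the union of the images of the $v_i$, and $[u]=\sum e_i[v_i]$ in $H_2(X,L;\Z)$. $\square$
\end{theo}

\begin{theo}[Automatic transversality, \cite{HLS}]\label{theoauto}
Let $D$ be a real Cauchy-Riemann operator on a complex line bundle over $\Delta$, with a totally real boundary condition of Maslov index $r+2s-1$. Then $D$ is onto. Evaluation at any $r$ distinct boundary points and $s$ distinct interior points is an isomorphism $\ker D\to\R^r\oplus\C^s$. $\square$
\end{theo}

Indeed, $D$ has index $r+2s$, and a non-zero solution has at most $r+2s-1$ zeros when interior ones are counted twice.

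\subsection{Orientations and collapsing boundaries}\label{subor}

The next two results hold in every dimension. For the first, see \S8.1 of \cite{FOOO} and \S6 of \cite{Cho1}.

\begin{theo}\label{theospin}
Let $E\to\Delta$ be a complex vector bundle and $F\subset E|_{\partial\Delta}$ an oriented totally real boundary condition. A spin structure on $F$ orients the determinant line of every real Cauchy-Riemann operator on $(E,F)$, continuously in families. The two spin structures on $F$ give opposite orientations. $\square$
\end{theo}

A spin structure on $L$ thus orients the regular moduli spaces of discs. In the absence of boundary marked points, the boundary of a disc may shrink to a point. The limit is then a sphere $S$ attached to a constant disc at a point $p$ of $S$ which is mapped to $L$. We denote this stable disc by $(S,p)$. Its neighborhood is described by the usual gluing at an interior node, see Proposition 3.8.27, \S7.4.1 and Chapter 8 of \cite{FOOO}.

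\begin{theo}\label{theoglue}
Let $L$ be spin. Let $S$ be a simple sphere through $\uy$, regular and isolated among such spheres, which meets $L$ transversally at $p$. Then $(S,p)$ has a neighborhood homeomorphic to $[0,1[$ in the space of stable discs through $\uy$, and it corresponds to $0$. Its sign as a boundary point is the product of the sign of $S$, of the intersection index of $S$ and $L$ at $p$, and of a conventional sign which depends at most on $s$. $\square$
\end{theo}

\subsection{Discs through the given points}

\begin{lemma}\label{lemmaone}
Let $J$ be transverse.

1) Every stable disc of class $d$ through $\ux\cup\uy$ is a simple disc.

2) If $r=1$, every stable disc of class $d$ through $\uy$ is either a simple disc or a pair $(S,p)$, where $S$ is a simple sphere which avoids $\ux$.
\end{lemma}

\begin{pf}
Apply Theorem \ref{theodec} to all non-constant components, so that $d=\sum e_i[v_i]$. Let the image of $v_i$ contain $r_i$ points of $\ux$ and $s_i$ points of $\uy$. By Theorem \ref{theotrans}, and since $\mu_L$ is even,
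$$\mu_L(v_i)\geq r_i+2s_i+1\qquad\text{and}\qquad\mu_L(v_i)\geq 2s_i+2.$$
In case 1), we sum the first inequalities and compare with $\mu_L(d)=r+2s+1$. In case 2), we sum the second ones and compare with $\mu_L(d)=2s+2$. Both times we get $\sum e_i=1$.

There is thus only one non-constant component. It has the same image and the same area as the simple curve $v_1$, so it is injective almost everywhere, hence simple. If it is a sphere, then $\mu_L(d)\geq2r_1+2s+2$. This is impossible in case 1) and forces $r_1=0$ in case 2). Finally, the marked points have distinct images and $\uy\cap L=\emptyset$. So stability allows no constant component, except for the disc which carries $S$.
\end{pf}

Let $u$ be a disc of class $d$ which maps its marked points $z_i\in\partial\Delta$ and $\zeta_j\in\Delta$ to $x_i\in\ux$ and $y_j\in\uy$. Let $D_u$ be the linearized Cauchy-Riemann operator. The differential of the evaluation map is
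$$E_u:\Big(\ker D_u\oplus\bigoplus_iT_{z_i}\partial\Delta\oplus\bigoplus_jT_{\zeta_j}\Delta\Big)\Big/\mathrm{aut}(\Delta)\longrightarrow\bigoplus_iT_{x_i}L\oplus\bigoplus_jT_{y_j}X,$$
$$(v,\dot z_i,\dot\zeta_j)\longmapsto\big(v(z_i)+du(\dot z_i),\ v(\zeta_j)+du(\dot\zeta_j)\big).$$
The marked disc is regular when $D_u$ is onto and $E_u$ is an isomorphism. The following criterion is classical, compare \cite{HLS}, \cite{IS}.

\begin{lemma}\label{lemmaimm}
Such a disc is regular if and only if it is immersed.
\end{lemma}

\begin{pf}
Let $u$ be immersed. On the subbundle $T\Delta\subset u^*TX$, the operator $D_u$ is the standard $\bar\partial$, which is onto with kernel $\mathrm{aut}(\Delta)$. The variations $\dot z_i$, $\dot\zeta_j$ account for the tangent directions in the target of $E_u$. The normal bundle has Maslov index $\mu_L(d)-2=r+2s-1$, so Theorem \ref{theoauto} gives regularity.

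Suppose now that $du(z_0)=0$. If $z_0$ is a marked point, moving it gives a non-zero element of $\ker E_u$. Otherwise, take a meromorphic vector field $V$ on $\Delta$, tangent to $\partial\Delta$, whose only pole is a simple one at $z_0$. The section $du(V)$ is bounded and is killed by $D_u$ away from $z_0$, hence everywhere. Then $(du(V),-V(z_i),-V(\zeta_j))$ is a non-zero element of $\ker E_u$.
\end{pf}

\begin{defi}
The triple $(\ux,\uy,J)$ is admissible if every stable $J$-holomorphic disc of class $d$ through $\ux\cup\uy$ is an immersion of a single disc.
\end{defi}

\begin{prop}\label{propopen}
A triple with $J$ transverse is admissible. Admissible triples form an open set, on which $GW_d^r$ is well defined and locally constant.
\end{prop}

\begin{pf}
The first assertion follows from Lemmas \ref{lemmaone} and \ref{lemmaimm}. At an admissible triple, each disc is regular. It thus deforms uniquely with the triple and stays immersed. By Gromov compactness, these discs are finite in number and no other stable disc appears nearby. Since $TL\cap JTL=0$, the interior of an immersed disc avoids $L$ in a collar of its boundary, uniformly under small deformations. So $m$ is locally constant.
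\end{pf}

From now on, generic means admissible. For fixed $\ux$ and $\uy$, this is an open and dense condition on $J$.

\section{The count of discs in dimension four}

\subsection{Discs through one boundary point}

\begin{theo}\label{theoone}
Let $r=1$ and let $(x,\uy,J)$ be admissible. Then
$$GW_d^1(X,L;x,\uy,J)=\begin{cases}0&\text{if $L$ has positive genus,}\\[1mm]
\displaystyle\kappa_s\,\frac{(-1)^{d\cdot L}}{2}\sum_{A\mapsto d}(A\cdot L)^2N_A&\text{if $L$ is a sphere,}\end{cases}$$
where $\kappa_s=\pm1$ depends only on $s$. In particular, this number is independent of $x$, $\uy$ and $J$.
\end{theo}

The sum is finite by Gromov compactness. The numbers $N_A$ are independent of $\uy$ and $J$ by Theorems 6.6.1 and 7.1.1 of \cite{MS}, which apply to every four-manifold when $c_1(A)>0$.

\subsection{Proof of Theorem \ref{theoone}}

By Proposition \ref{propopen}, we may assume that $J$ is transverse, and generic enough to compute the $N_A$. Let $\M$ be the space of discs of class $d$ through $\uy$, with no boundary marked point. By Lemma \ref{lemmaone}, it is a manifold of dimension $\mu_L(d)-1-2s=1$. The boundaries of these discs form a circle bundle over $\M$, with an evaluation map $\phi$ to $L$. The point $x$ is a regular value of $\phi$, and $\phi^{-1}(x)$ is the finite set of discs to be counted.

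Choose a point $o\in L$ which lies on none of these finitely many discs, and a vector field $\xi$ on $L$ which vanishes only at $o$. Its index there is $\chi(L)$, which is even. So the spin structure which $\xi$ defines on $L\setminus\{o\}$ extends to $L$. We use it to orient $\M$. For $u\in\phi^{-1}(x)$, let $\rho(u)\in\Z/2\Z$ be the winding number, relative to $\xi$, of the tangent vector to the immersed loop $\gamma=u|_{\partial\Delta}$.

\begin{lemma}\label{lemmatop}
We have $m(u)+\rho(u)=d\cdot L$ in $\Z/2\Z$.
\end{lemma}

\begin{pf}
As $\partial d=0$, the loop $\gamma$ bounds a two-chain $B$ in $L$, and the cycle $u-B$ lifts $d$. Identify a neighborhood of $L$ with one of the zero section of $TL$ by $v\mapsto\exp(Jv)$. Let $L'$ be the graph of $\epsilon\xi$, with $\xi$ generic and $\epsilon>0$ small. We compute $(u-B)\cdot L'$ modulo two.

The chain $B$ meets $L'$ only at $o$, and contributes a multiple of $\chi(L)$. Outside a thin collar of its boundary, $u$ contributes $m(u)$. In the collar, the fiber coordinate of $u(e^{-\tau+i\theta})$ is $\tau\gamma'(\theta)+O(\tau^2)$. So the collar meets $L'$ once for each $\theta$ such that $\gamma'(\theta)$ is a positive multiple of $\xi$. It thus contributes $\rho(u)$.
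\end{pf}

\begin{lemma}\label{lemmasign}
The local degree of $\phi$ at $u\in\phi^{-1}(x)$ is $c_s(-1)^{m(u)+d\cdot L}$, where $c_s=\pm1$ depends only on $s$.
\end{lemma}

\begin{pf}
Up to a conventional sign, this local degree is the sign of $E_u$. Split the pair $(u^*TX,u^*TL)$ as $(T\Delta\oplus N,T\partial\Delta\oplus N_\R)$, where $N_\R$ is oriented and has Maslov index $2s$. Up to isomorphism, the pair $(N,N_\R)$ depends only on $s$.

The map $E_u$ is built from the marked points and from an operator on this sum which restricts to $\bar\partial$ on $T\Delta$. The choices of such points and operators form a connected space. By the proof of Lemma \ref{lemmaimm}, every choice yields an isomorphism. Hence, if we orient the kernel using the spin structure given by the framing of $T\partial\Delta\oplus N_\R$, the sign of $E_u$ depends only on $s$.

This spin structure agrees with the one coming from $L$ exactly when $\rho(u)=0$. By Theorem \ref{theospin}, the local degree is therefore $c_s(-1)^{\rho(u)}$. We conclude by Lemma \ref{lemmatop}.
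\end{pf}

By Lemma \ref{lemmaone} and Theorem \ref{theoglue}, the Gromov compactification of $\M$ is a compact one-manifold. Its boundary consists of the pairs $(S,p)$, where $S$ is a sphere through $\uy$ in a class $A\mapsto d$. Remove a small neighborhood of each boundary point, to get a compact manifold $\M'\subset\M$. Near $(S,p)$, the boundaries of the discs lie in a small disc of $L\setminus\{x\}$. We cap off the boundary of the corresponding end disc of $\M'$ inside this small disc, which turns the end disc into a cycle homologous to $S$.

Since $\mathrm{Aut}(\Delta)$ is connected, we can parameterize the discs of $\M'$ continuously and get a map $\Phi:\M'\times\Delta\to X$. Let $\Sigma$ be the closed oriented surface made of $\M'\times\partial\Delta$ and the caps. It has one torus for each circle of $\M'$ and one sphere for each interval. We get a map $\phi:\Sigma\to L$, and by Lemma \ref{lemmasign},
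\begin{equation}\label{eqdeg}
\deg\phi=c_s(-1)^{d\cdot L}\,GW_d^1(X,L;x,\uy,J).
\end{equation}

Assume that $L$ has positive genus. Choose $\alpha,\beta\in H^1(L;\R)$ with $\alpha\cup\beta\neq0$. On a sphere of $\Sigma$, the classes $\phi^*\alpha$ and $\phi^*\beta$ vanish. On a torus, both vanish on the circle $\partial\Delta$ because $\partial d=0$, so they are proportional. Thus $\phi^*(\alpha\cup\beta)=0$ and $\deg\phi=0$.

Assume that $L$ is a sphere. The boundary of the three-chain $\Phi$ shows that the cycle $\phi$ is homologous in $X$ to the signed sum of the capped end discs. Their signs are given by Theorem \ref{theoglue}. Summing first over $p$ and then over $S$, we obtain
$$(\deg\phi)\,[L]=c'_s\sum_{A\mapsto d}N_A\,(A\cdot L)\,A\quad\text{in }H_2(X;\Z),$$
where $c'_s=\pm1$ depends only on $s$. We intersect with $L$ and use $L\cdot L=-2$. Together with (\ref{eqdeg}), this gives the formula, with $\kappa_s=-c_sc'_s$. \hfill$\square$

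\subsection{Discs through three boundary points in the ellipsoid}

In the rest of the paper, $X=\C P^1\times\C P^1$ has coordinates $(a,b)$, its standard symplectic form and its standard complex structure $J$. The surface $L$ is the fixed locus of an antiholomorphic involution $c$. By reflection, a stable disc then doubles to a real stable map of genus zero. By Proposition \ref{propopen}, Theorem \ref{theoB} follows once we find two admissible triples with different counts.

Here $c(a,b)=(\bar b,\bar a)$, so that $L$ is a sphere. The group $H_2(X,L;\Z)\cong\Z$ contains a unique class $d$ of Maslov index $8$. Discs in this class double to curves of bidegree $(2,2)$. We take $r=3$ and $s=2$.

\begin{prop}\label{propell}
1) Let $\ux=\{(1,1),(2,2),(3,3)\}$ and $\uy=\{(0,\infty),(\infty,0)\}$. No stable disc of class $d$ passes through $\ux\cup\uy$. So this triple is admissible and $GW_d^3=0$.

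2) For general $\ux$, $y_1$ and $y_2$, both triples below are admissible and
$$GW_d^3(X,L;\ux,\{y_1,y_2\},J)+GW_d^3(X,L;\ux,\{y_1,c(y_2)\},J)=2.$$
In particular, $GW_d^3$ is not invariant.
\end{prop}

\begin{pf}
1) The involution $c$ exchanges the two points of $\uy$. So the double of such a disc passes twice through each of them, once in each half. For $k=1,2,3$, the irreducible curve $C_k=\{ab=k^2\}$ of bidegree $(1,1)$ contains $\uy$ and $(k,k)$. Hence five marked points of the double are mapped to $C_k$. No two of them are joined by constant components, since $\uy\cap L=\emptyset$. As $(1,1)\cdot(2,2)=4$, the image of the double must contain $C_k$. But a curve of bidegree $(2,2)$ cannot contain $C_1\cup C_2\cup C_3$.

2) We adapt the count of real rational cubics in \cite{DK}. Real configurations of seven points $\ux,y_1,c(y_1),y_2,c(y_2)$ are Zariski dense among all configurations. For a general one, the curves of bidegree $(2,2)$ through these points thus form a general pencil. It has eight distinct base points, its smooth members have genus one, and its singular members are irreducible with a single node. The eighth base point is real.

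Blowing up the four real base points turns $L$ into a surface of Euler characteristic $-2$, on which the pencil defines a Morse map to $\R P^1$. The saddles are the nodes with two real branches, and the extrema are the solitary nodes. So the former outnumber the latter by two.

The normalization of a real singular member has real points, over $\ux$. It therefore splits into two immersed discs of class $d$. These have $m=1$ if the node is solitary and $m=0$ otherwise. Exactly one of the two discs contains $y_1$, and that disc contains exactly one of $y_2$ and $c(y_2)$. Conversely, a stable disc through either configuration doubles to a member of the pencil, so it is one of these discs. The result follows.
\end{pf}

\subsection{Discs through more boundary points in the hyperboloid}

Now $c(a,b)=(\bar a,\bar b)$ and $L=\R P^1\times\R P^1$. For $n\geq1$, let $d$ be the image in $H_2(X,L;\Z)$ of the class of spheres which have degree $1$ in $a$ and degree $n$ in $b$. Then $\partial d=0$ and $\mu_L(d)=4n+4$. The discs of class $d$ are the halves of the real rational maps of bidegree $(2,2n)$ whose two coordinates have topological degree zero on $\R P^1$.

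\begin{prop}\label{prophyp}
Let $r\geq3$ and $r+2s=4n+3$. There are two admissible triples whose counts $GW_d^r$ differ by $2$ if $s\geq1$, and by $4$ if $s=0$.
\end{prop}

\begin{pf}
Set $k=4n+3$. Let $H$ be the line $\{b=0\}$ and $\Gamma$ the graph of $g(a)=(a^{2n}-1)/(a^{2n}+1)$. Choose $x_3,\dots,x_r$ on the real part of $\Gamma$, and $\uy$ on its part over the upper half plane. Together with $c(\uy)$, these are $4n+1$ points. Choose also $x_2=(a_2,0)$ with $a_2>1$.

The values at $4n+1$ points are local coordinates on the space of rational functions of degree $2n$. So, after perturbing $g$ and translating $b$, we may assume that these $k-1$ points are in general position. The function $g$ is still real and without pole on $\R P^1$. Its zeros are simple and finite, and exactly two of them are real, say $w_1<w_2<a_2$. Finally, set $x_1=(a_1,\lambda)$, where $a_1\in\,]w_1,w_2[$ is general and $\lambda$ is a small real parameter.

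\medskip
\emph{The curves for $\lambda=0$.} Consider a stable map of genus zero and bidegree $(2,2n)$ through the $k$ points. Let $C_1,\dots,C_q$ be the irreducible components of its image. Recall that the irreducible rational curves in a class $C$ of $X$ form a family of dimension $c_1(C)-1$, whose general member is immersed. Hence
$$k-1\leq\sum_i\big(c_1(C_i)-1\big)\leq k+1-q.$$
So $q\leq2$, and all multiplicities equal one.

If $q=1$, the map is an immersion of $\C P^1$. Indeed, only finitely many non-immersed curves contain the $k-1$ general points, and $x_1\in H$ avoids them. If $q=2$, each $C_i$ contains $c_1(C_i)-1$ of the general points, which leaves finitely many possibilities. As $x_1$ is general on $H$, one component is $H$. The other one meets $\Gamma$ in $4n+1>\Gamma\cdot\Gamma$ points, so it is $\Gamma$. The two are joined at a zero $w$ of $g$.

The immersions are regular, since their normal bundle has degree $k-1$. They deform uniquely with $\lambda$ and make a constant contribution to the count. By compactness, it remains to study the curves close to $H\cup_w\Gamma$ for $\lambda\neq0$.

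\medskip
\emph{Smoothing the node.} Such a curve is irreducible, because $x_1$ and $x_2$ no longer lie on a horizontal line. Its first coordinate has degree two. We place at infinity the pole which stays away from the node, and normalize by an affine change of parameter. The curve is then written uniquely as
$$t\longmapsto\Big(t+\frac{\epsilon}{t-v},\ G(t)\Big),$$
where $\epsilon\neq0$ and $(\epsilon,v,G)$ is close to $(0,w,g)$. It is immersed, because the first coordinate is critical only near $w$, where $G'\neq0$.

By the implicit function theorem, the $4n+1$ points on $\Gamma$ determine $G=g+O(\epsilon)$ as a holomorphic function of $(\epsilon,v)$. For $j=1,2$, the first coordinate takes the value $a_j$ near $v$ at $t_j=v+\epsilon/(a_j-v)+O(\epsilon^2)$. The two remaining conditions are $G(t_2)=0$ and $G(t_1)=\lambda$. They give $v=w+O(\epsilon)$ and
\begin{equation}\label{eqside}
\lambda=\frac{(a_2-a_1)\,g'(w)}{(a_1-w)(a_2-w)}\,\epsilon+O(\epsilon^2).
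\end{equation}
So there is exactly one such curve for each $w$ and each small $\lambda\neq0$. It is real if and only if $w$ is $w_1$ or $w_2$. In particular, our triple is admissible.

\medskip
\emph{The jump.} Let $w$ be real. On $\R P^1$, the function $G$ has degree zero. The function $t+\epsilon/(t-v)$ has degree zero if $\epsilon>0$ and degree two if $\epsilon<0$. So the halves of the curve have class $d$ exactly when $\epsilon>0$. In that case $m=0$. Indeed, off the real axis the first coordinate is real only on the small circle $|t-v|^2=\epsilon$, where $G$ is not real since $g'(w)\neq0$.

From $w_1$ to $w_2$, both $g'(w)$ and $a_1-w$ change sign, while $a_2-w$ does not. The coefficient in (\ref{eqside}) thus has the same sign at $w_1$ and at $w_2$. Hence both curves contribute for one sign of $\lambda$, and neither does for the other sign. Each curve contributes one disc through $\uy$ if $s\geq1$, and two discs if $s=0$.
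\end{pf}

Every odd $r\geq3$ occurs in Proposition \ref{prophyp}. This completes the proof of Theorem \ref{theoB}.

\begin{rem}\label{remgap}
{\rm The lower half of $H$ and the upper half of $\Gamma$ are two discs whose boundaries cross at $w_1$ and $w_2$, with opposite intersection indices. Proposition 2.10 and Corollary 2.13 of \cite{W} place the two smoothings on opposite sides of the wall, so that the count does not jump. By (\ref{eqside}), they lie on the same side. Besides the intersection index, which is the sign of $g'(w)$, the side depends on the sign of $(a_1-w)(a_2-w)$. This sign records which of the arcs cut out by $x_1$ and $x_2$ on the boundary of the first disc contains the node. When $r=1$, that disc carries no boundary point condition and the extra factor is absent.}
\end{rem}

\end{document}
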